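\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathbb O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}

\title{An intrinsic characterisation of the cones\\ and state spaces of real C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chu characterised the positive cones of unital real C$^*$-algebras by the existence of a suitable larger cone, and Tiersma characterised real C$^*$-algebras by means of matrix orderings. We give a criterion that involves only the given cone. The symmetries of a Thompson-symmetric cone determine explicit operators $S(a,b,c)$. We prove that the cone comes from a real C$^*$-algebra if and only if $S$ has a trilinear square root with values in the isotropy Lie algebra. The normalised square roots classify the real C$^*$-algebras generated by the cone. We also prove a real counterpart of the Alfsen--Hanche-Olsen--Shultz characterisation of state spaces, in which the obstruction is the orientability of the split faces that are $5$-dimensional balls. An example shows that this obstruction is visible neither in the bidual nor in the bundle of facial balls.
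\end{abstract}

\section{Introduction}

Let $\Omega$ be an open convex cone in a real Banach space $V\neq0$. Order $V$ by $\overline\Omega$ and fix $e\in\Omega$. We say that $\Omega$ is \emph{the cone of a real C$^*$-algebra} if $V$, in an equivalent norm, is the hermitian part $A_h$ of a unital real C$^*$-algebra $A$ with positive cone $\overline\Omega$. The cone is \emph{normal} if there is a constant $\gamma$ such that $0\le x\le y$ implies $\|x\|\le\gamma\|y\|$. Its isotropy Lie algebra is
\[
\mathfrak g(\Omega)_e=\{D\in L(V): De=0,\ \exp(tD)\Omega=\Omega\text{ for all }t\in\R\}.
\]
We write $H_n(\mathbb K)$ for the hermitian $n\times n$ matrices over $\mathbb K$. The spin factor $V_n$ is $\R e\oplus N$, where $N$ is a real Hilbert space of dimension $n\ge2$, possibly infinite, and $x\circ y=\langle x,y\rangle e$ for $x,y\in N$. Thus $V_2\cong H_2(\R)$, $V_3\cong H_2(\C)$ and $V_5\cong H_2(\HH)$.

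\subsection*{Previously known results}

Chu \cite[Theorem 4.10]{Chu} proved that $\Omega$ is the cone of a real C$^*$-algebra if and only if it is a Finsler symmetric cone with an \emph{orientable extension}. Such an extension consists of a second Banach space $\widetilde V$, a normal, linearly homogeneous, oriented Finsler symmetric cone in $\widetilde V$, and an orientation-reversing isometry of $\widetilde V$ with fixed space $V$. By \cite[Theorem 4.8]{Chu}, $\widetilde V$ is then the hermitian part of a complex C$^*$-algebra. So the criterion requires an ambient complex C$^*$-algebra to be supplied.

Roelands and Tiersma \cite[Theorems 1.1 and 1.2]{RT}, extending work of Walsh and of Lemmens, Roelands and Wortel \cite{LRW}, proved that the following are equivalent for a normal cone $\Omega$.
\begin{itemize}
\item $\Omega$ has an order anti-automorphism that is homogeneous of degree $-1$.
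\item Thompson's metric $d(x,y)=\log\inf\{\lambda\ge1:\lambda^{-1}y\le x\le\lambda y\}$ has an involutive isometry with exactly one fixed point.
\item $V$, in the order unit norm of $e$, is a JB-algebra with unit $e$ and positive cone $\overline\Omega$.
\end{itemize}
We call a normal cone with these properties \emph{Thompson-symmetric}. Normality makes the order unit norm equivalent to the given one \cite[Lemma 2.4]{Chu}.

Tiersma \cite[Theorem 1.2]{T} then showed that for $m\geq4$ a real operator system $E$ is unitally $m$-order isomorphic to a real C$^*$-algebra if and only if $M_m(E)_h$ has a compatible JB-algebra structure. This criterion also needs data beyond $\Omega$, namely the skew part of $E$ and the matrix cones.

For \emph{complex} algebras, intrinsic criteria are classical. They are the orientations of Connes \cite{Con} and Upmeier \cite{Up}, the dynamical correspondences of Alfsen and Shultz \cite[Chapter 6]{AS}, and the orientability of the facial $3$-balls of the state space \cite{AHS}.

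In the real case, Hanche-Olsen \cite{HO} proved that a JC-algebra is reversible in every representation if and only if all its spin factor quotients are $V_2$ or $V_3$. Spin factors other than $V_2,V_3,V_5$ have no reversible representation \cite[Section 6.2]{HS}. These facts settle the question for JB-algebras with no quotient $V_5$. I know of no earlier intrinsic criterion that covers all cones.

\subsection*{New results}

Let $\Omega$ be Thompson-symmetric. Put
\[
L_ax=a\circ x,\qquad U_a=2L_a^2-L_{a^2},\qquad \{abc\}=\tfrac12(U_{a+c}-U_a-U_c)b.
\]
These operations come from the geometry of $\Omega$. For $a\in\Omega$, the map $U_a$ is the product $s_as_e$ of the symmetries at $a$ and $e$, and the others arise from it by polarisation. Define
\begin{equation}\label{S}
E(a,b,c)=U_aU_bU_c+U_cU_bU_a-2U_{\{abc\}},\qquad
S(a,b,c)=E(a,b,c)-L_{E(a,b,c)e}.
\end{equation}

\begin{defn}
A \emph{ternary orientation} of $\Omega$ is a trilinear map $J:V^3\to\mathfrak g(\Omega)_e$ such that
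\[
J(a,b,c)^2=S(a,b,c)\qquad(a,b,c\in V).
\]
It is \emph{normalised} if $J(a,e,c)=2[L_a,L_c]$ for all $a,c$. Continuity of $J$ is not assumed.
\end{defn}

\begin{mainthm}\label{A}
An open cone in a real Banach space is the cone of a real C$^*$-algebra if and only if it is Thompson-symmetric and has a ternary orientation. This holds for every choice of the base point $e$.
\end{mainthm}

Chu's ambient space, its cone, its orientation and the isometry are thus replaced by one equation on $V$. The weaker symmetry hypothesis is due to \cite{RT}. What is new is the passage from JB-algebras to real C$^*$-algebras.

A \emph{realisation} of $(\Omega,e)$ is a unital real C$^*$-algebra $A$ generated by $A_h$, together with a linear order isomorphism $V\to A_h$ sending $e$ to $1$. Two realisations are \emph{equivalent} if a $*$-isomorphism intertwines these maps. The generation requirement is needed for a classification, since $\R$, $\C$ and $\HH$ have the same hermitian part.

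\begin{mainthm}\label{B}
For a Thompson-symmetric cone, the formula $J(a,b,c)x=\frac12[abc-cba,x]$ gives a bijection from the equivalence classes of realisations of $(\Omega,e)$ onto the normalised ternary orientations.
\end{mainthm}

The state space of a real C$^*$-algebra $A$ is that of $A_h$. Alfsen and Shultz \cite{AS78} characterised the state spaces of JB-algebras among compact convex sets. In such a state space $K$, the face generated by two distinct pure states is a Hilbert ball. We say that $K$ has the \emph{ball property} if all these balls have dimension $1$, $2$, $3$ or $5$.

A \emph{split $5$-ball} is a split face of $K$ affinely isomorphic to the Euclidean ball of dimension $5$. Suppose that $K$ has the ball property and that an orientation is chosen on each split $5$-ball. In Section \ref{states} we see that this choice determines canonical functions $F_{a,b,c,x}$ on the set of \emph{all} pure states. We call the choice \emph{continuous} if these functions are weak$^*$ continuous at those pure states that lie in split $5$-balls.

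\begin{mainthm}\label{C}
A compact convex set is affinely homeomorphic to the state space of a unital real C$^*$-algebra if and only if it is affinely homeomorphic to the state space of a unital JB-algebra, has the ball property, and its split $5$-balls can be oriented continuously. In that case the continuous choices correspond bijectively to the normalised ternary orientations.
\end{mainthm}

Example \ref{ex2} gives two separable JB-algebras with isomorphic biduals, each with a single facial $5$-ball, of which exactly one is the hermitian part of a real C$^*$-algebra. So the literal analogue of the condition in \cite{AHS}, which compares facial balls only with each other, is not sufficient in the real case.

\section{Preliminaries}

JB-algebras are unital, except in Remark \ref{nonunital}. We use the following standard facts, which can be found in \cite{HS} and \cite[Chapters 1--5]{AS}.

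\begin{itemize}
\item[(F1)] Quotients of JB-algebras by closed ideals are JB-algebras. Injective homomorphisms are isometric, so homomorphisms have closed range. Unital order isomorphisms are Jordan isomorphisms. Consequently $\mathfrak g(\Omega)_e$ is the space of bounded derivations of $V$ (see also \cite[Lemma 4.5]{Chu}).

\item[(F2)] Call a direct summand $M=zV^{**}$ of the bidual a \emph{sector} of $V$ if it is a type I factor, and put $\pi_M(a)=z\circ a$. Each pure state of $V$ is a normal state of exactly one sector, and each extreme normal state of a sector is a pure state of $V$. Hence the maps $\pi_M$ separate the points of $V$. The unit ball of $\pi_M(V)$ is strongly dense in that of $M$ (Kaplansky density).

\item[(F3)] A type I factor is isomorphic to a spin factor, to $H_3(\OO)$, or to $B(H)_h$ for a Hilbert space $H$ over $\R$, $\C$ or $\HH$.

\item[(F4)] A Jordan subalgebra $W$ of an associative algebra is \emph{reversible} if $a_1\cdots a_m+a_m\cdots a_1\in W$ for all $m$ and all $a_i\in W$. It suffices to check this for $m=4$ (Cohn \cite{Cohn}). A JW-factor that is not a spin factor is reversible (St\o rmer \cite{St}; see \cite[Theorem 5.3.10]{HS}).

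\item[(F5)] The split faces of the state space are the normal state spaces of the direct summands of $V^{**}$. Pure states in different sectors generate a line segment. Distinct pure states in a sector $M$ generate a ball. Its dimension is $n$ if $M=V_n$, is $9$ if $M=H_3(\OO)$, and is $2$, $3$ or $5$ if $M=B(H)_h$ over $\R$, $\C$ or $\HH$ respectively.
\end{itemize}

Throughout, $\ba$ denotes a quadruple $(a,b,c,x)$. Put
\[
P(\ba)=\tfrac12S(a,b,c)(x^2)-x\circ S(a,b,c)x.
\]
Since $E(a,b,c)e=U_aU_bc^2+U_cU_ba^2-2\{abc\}^2$, this is a Jordan polynomial in which the unit does not occur. It is homogeneous of degree $2$ in each variable. Every derivation $D$ satisfies
\begin{equation}\label{D}
(Dx)^2=\tfrac12D^2(x^2)-x\circ D^2x.
\end{equation}
In an associative algebra, with $a\circ b=\frac12(ab+ba)$, we write
\[
k(a,b,c)=\tfrac12(abc-cba),\qquad \Psi(\ba)=[k(a,b,c),x].
\]

\begin{lemma}\label{ident}
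In an associative algebra, $S(a,b,c)=(\ad k(a,b,c))^2$ and $P=\Psi^2$.
\end{lemma}

\begin{proof}
Let $h=\{abc\}$ and $k=k(a,b,c)$. Then $abc=h+k$ and $cba=h-k$, so
\[
E(a,b,c)x=(h+k)x(h-k)+(h-k)x(h+k)-2hxh=-2kxk.
\]
Hence $S(a,b,c)x=k^2x+xk^2-2kxk=[k,[k,x]]$. Now apply \eqref{D} to $\ad k$.
\end{proof}

\begin{lemma}\label{closure}
Let $B$ be a real C$^*$-algebra and $W$ a closed Jordan subalgebra of $B_h$. The map $W^4\to B_h/W$ induced by $\Psi$ is alternating, and it vanishes when one argument is the unit of $W$. If it vanishes identically, then $W=A_h$, where $A$ is the closed real subalgebra generated by $W$.
\end{lemma}

\begin{proof}
Let $t(a,b,c,x)=abcx+xcba$. Then $t(a,b,c,x)+t(b,a,c,x)=4\{(a\circ b)\,c\,x\}\in W$, and similarly for the other adjacent transpositions. So $t$ is alternating modulo $W$. It lies in $W$ when one argument is the unit. A $4$-cycle is odd, so
\[
2\Psi(a,b,c,x)=t(a,b,c,x)-t(x,a,b,c)\equiv2t(a,b,c,x)\pmod W.
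\]
This proves the first assertion. If $\Psi(W^4)\subset W$, then $W$ is reversible by (F4). Thus $w+w^*\in W$ for every $w$ in the algebra generated by $W$, and by continuity for every $w\in A$.
\end{proof}

It is convenient to work with a formally weaker notion than a ternary orientation. A \emph{root} on a JB-algebra $V$ is a trilinear map $J$ from $V^3$ to the derivations of $V$ such that $\Phi(\ba):=J(a,b,c)x$ satisfies
\begin{equation}\label{root}
\Phi(\ba)^2=P(\ba)\qquad(\ba\in V^4).
\end{equation}
A root is \emph{normalised} if $J(a,e,c)=2[L_a,L_c]$. By \eqref{D}, every ternary orientation is a root. Since $\|\Phi\|^2=\|P\|$, the $4$-linear map $\Phi$ is automatically bounded.

\begin{lemma}\label{perm}
Let $J$ be a root on a JB-algebra $V$.
\begin{itemize}
\item[(a)] For each projection $p\in V$, $J$ restricts to a root on $U_pV$.
\item[(b)] If $V=B(H)_h$, then $\Phi$ is jointly strongly continuous on bounded sets.
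\item[(c)] Each sector $M$ has a unique root $J_M$ such that
\[
J_M(\pi_Ma,\pi_Mb,\pi_Mc)\,\pi_Mx=\pi_M(J(a,b,c)x).
\]
If $J$ is normalised, so is $J_M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{S}, $S(a,b,c)$ annihilates the unit. So $P(a,b,c,x)=0$ when $x$ is the unit. Applying this in the algebra $U_pV$, whose unit is $p$, gives $J(a,b,c)p=0$ for $a,b,c\in U_pV$. The derivation $J(a,b,c)$ therefore commutes with $U_p$ and preserves $U_pV$.

(b) We prove slightly more. Let $\Phi$ come from a root on a JB-subalgebra $W\subset B(H)_h$. The self-adjoint operators $\Phi(\ba)$ and $\Psi(\ba)$ have the same square, so
\begin{equation}\label{norms}
\|\Phi(\ba)\xi\|=\|\Psi(\ba)\xi\|\qquad(\ba\in W^4,\ \xi\in H).
\end{equation}
Let $(\ba_i)$ and $(\ba'_j)$ be bounded nets in $W^4$ with the same strong limit in $B(H)_h^4$. Write $\Phi(\ba_i)-\Phi(\ba'_j)$ as a telescoping sum of four values of $\Phi$. In each term one argument tends strongly to $0$ and the other three converge strongly. Multiplication is strongly continuous on bounded sets, so the corresponding values of $\Psi$ tend strongly to $0$. By \eqref{norms}, $\Phi(\ba_i)-\Phi(\ba'_j)\to0$ strongly. Taking $W=B(H)_h$ and a constant second net gives (b).

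(c) If one entry of $\ba$ lies in $\ker\pi_M$, then $(\pi_M\Phi(\ba))^2=\pi_MP(\ba)=0$, so $\pi_M\Phi(\ba)=0$. Hence $J$ descends to a root on $W=\pi_M(V)$. If $M$ is finite-dimensional or a spin factor, then $M$ is reflexive and $W=M$.

Otherwise $M=B(H)_h$. Given $\ba\in M^4$, choose a bounded net $\ba_i\in W^4$ converging strongly to it. By the proof of (b), the bounded net $\Phi(\ba_i)$ is strongly Cauchy, and its limit does not depend on the net. Take this limit as the extension. Multilinearity, the Leibniz rule, \eqref{root} and the normalisation all pass to bounded strong limits. Uniqueness follows from (b).
\end{proof}

\begin{lemma}\label{sign}
Let $F,G$ be multilinear maps between real normed spaces. Suppose that at each point of some nonempty open set either $F=G$ or $F=-G$. Then $F=G$ everywhere or $F=-G$ everywhere.
\end{lemma}

\begin{proof}
Otherwise there are linear functionals $\lambda,\mu$, and a finite-dimensional subspace of the domain meeting the open set, on which $\lambda\circ(F-G)$ and $\mu\circ(F+G)$ are nonzero polynomials. Their product vanishes on a nonempty open set, which is impossible.
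\end{proof}

\section{Roots on type I factors}

If $A$ is a real C$^*$-algebra and $a,b,c\in A_h$, then $k(a,b,c)$ is skew, so $\ad k(a,b,c)$ is a bounded derivation of $A_h$. Moreover $[L_a,L_c]=\frac14\ad[a,c]$. By Lemma \ref{ident}, $\ad k$ is therefore a normalised ternary orientation. This applies in particular to $B(H)_h$.

\begin{prop}\label{factor}
Let $J$ be a root on a type I factor $M$. Then there are a sign $\eps$ and an identification $M\cong B(H)_h$, over $\R$, $\C$ or $\HH$, under which $J=\eps\ad k$.

The algebra $B(H)_h$ has exactly one normalised root, unless it is $H_2(\HH)\cong V_5=\R e\oplus N$. In that case it has exactly two. They correspond to the two orientations of $N$ by
\begin{equation}\label{det}
\langle J(x,y,z)u,v\rangle=2\det(x,y,z,u,v)\qquad(x,y,z,u,v\in N).
\end{equation}
\end{prop}

\begin{proof}
If $M=\R$, then $J=0$. We go through the other cases in (F3).

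\medskip\noindent\emph{Step 1: a spin factor $V_n=\R e\oplus N$ with a root has $n\in\{2,3,5\}$.}
A derivation of $V_n$ kills $e$ and acts on $N$ as a skew operator. Embed $V_n$ in the Clifford algebra of $N$, where $x^2=\|x\|^2e$ for $x\in N$. By Lemma \ref{ident},
\begin{equation}\label{cliff}
\|J(a,b,c)u\|^2e=[k(a,b,c),u]^2\qquad(a,b,c\in V_n,\ u\in N).
\end{equation}
In particular, $J(a,b,c)=0$ whenever $k(a,b,c)=0$.

On $N^3$ the map $k$ is alternating, and $k(x,y,z)=xyz$ for orthonormal $x,y,z$. This element commutes with $x$, $y$ and $z$. For a unit vector $u\perp x,y,z$ we have $[xyz,u]=2xyzu$, whose square is $4e$. So by \eqref{cliff} the map
\[
X:N^4\to N,\qquad X(x,y,z,u)=\tfrac12J(x,y,z)u,
\]
is alternating and sends orthonormal quadruples to unit vectors. As $J(x,y,z)$ is skew, the $5$-form $\varphi(x,y,z,u,v)=\langle X(x,y,z,u),v\rangle$ is alternating too.

Thus $X$ is a $4$-fold vector cross product. In finite dimensions these were classified by Eckmann and by Brown and Gray \cite{BG}. The following argument also covers infinite dimensions.

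If $n\le3$, then $X=0$. Suppose $n\ge4$. Choose orthonormal $e_1,\dots,e_4$ and put $e_5=X(e_1,\dots,e_4)$. Then $e_1,\dots,e_5$ are orthonormal and $\varphi(e_1,\dots,e_5)=1$. So $X$ sends any four of them to plus or minus the fifth, and their span $N_0$ is closed under $X$.

Suppose there is a unit vector $u\perp N_0$. The four unit vectors $X(e_i,e_j,e_l,u)$, for $1\le i<j<l\le4$, are orthogonal to $u$ and to $N_0$, because $\varphi$ is alternating and $N_0$ is closed under $X$. They are also mutually orthogonal. Indeed, any two of the triples share two indices $i,j$, and $w\mapsto X(e_i,e_j,w,u)$ is isometric on $\{e_i,e_j,u\}^\perp$. Hence either $n=5$ or $n\ge10$.

On $N'=\{e_1,e_2\}^\perp$ define $u\times v=X(e_1,e_2,u,v)\in N'$. This vector is orthogonal to $u$ and $v$, and $\|u\times v\|^2=\|u\|^2\|v\|^2-\langle u,v\rangle^2$. So the product $uv=-\langle u,v\rangle+u\times v$ makes $\R\oplus N'$ a unital algebra whose Euclidean norm is multiplicative. By Hurwitz's theorem, which holds without a finiteness assumption \cite{Kap}, such an algebra has dimension at most $8$. Hence $n\le9$, and so $n=5$. The form $\varphi$ is then one of the two unit volume forms on $N$.

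\medskip\noindent\emph{Step 2: the roots on $V_2$, $V_3$ and $V_5$.}
Both $k$ and $J$ vanish when two arguments equal $e$. For $x,y\in N$ we have
\[
k(e,x,y)=k(x,e,y)=k(x,y,e)=\tfrac12[x,y].
\]
The commutator with this element is $R(x,y)=2[L_x,L_y]$, which acts on $N$ by $u\mapsto2\langle y,u\rangle x-2\langle x,u\rangle y$. A skew operator $T$ with $\|Tu\|=\|R(x,y)u\|$ for all $u$ vanishes on $\{x,y\}^\perp$, and so equals $\pm R(x,y)$. By \eqref{cliff} and Lemma \ref{sign} there are constant signs with
\[
J(e,x,y)=\eps_1R(x,y),\qquad J(x,e,y)=\eps_2R(x,y),\qquad J(x,y,e)=\eps_3R(x,y).
\]
Take $x,y$ orthonormal. Since $(e+x)(e-x)=(e-x)(e+x)=0$, both $k$ and $J$ vanish at $(e+x,e-x,y)$ and at $(y,e+x,e-x)$. Expanding gives $\eps_1=\eps_2=\eps_3=:\eps$. Therefore $\eps J$ is normalised, and a normalised root is determined by its form $\varphi$.

For $n=2,3$ we have $\varphi=0$, so $\eps J$ is the root $\ad k$ of $H_2(\R)$ or $H_2(\C)$. For $n=5$, an identification $V_5\cong H_2(\HH)$ gives one normalised root. Composing the identification with the automorphism
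\[
\theta(\alpha e+x)=\alpha e-x\qquad(\alpha\in\R,\ x\in N)
\]
multiplies $\varphi$ by $(-1)^5$, and so gives the other.

\medskip\noindent\emph{Step 3: $H_3(\OO)$ has no root.}
For a projection $p$ of rank two, $U_pH_3(\OO)\cong V_9$. Apply Lemma \ref{perm}(a) and Step 1.

\medskip\noindent\emph{Step 4: $M=H_n(\mathbb K)$ with $3\le n<\infty$ and $\mathbb K\in\{\R,\C,\HH\}$.}
Automorphisms of $M$ preserve the trace, so derivations take traceless values. Thus $\Phi(\ba)$ and $\Psi(\ba)$ are traceless and have the same square.

Let $O$ be the open set of those $\ba$ for which $\Psi(\ba)$ has one negative and $n-1$ positive eigenvalues. To see that $O\ne\emptyset$, take $a=x=\operatorname{diag}(1,\dots,n)$ and $b=e$, and let $c_{ii}=0$ and $c_{ij}=2(i-j)^{-2}$ for $i\ne j$. Then $\Psi(\ba)$ has diagonal entries $0$ and all other entries $-1$. Its eigenvalues are $1-n,1,\dots,1$.

Fix $\ba\in O$ and write $\Phi,\Psi$ for the values there. Let $-\lambda$ be the negative eigenvalue of $\Psi$, with rank one spectral projection $p$. The number $\lambda$ is the sum of the $n-1\ge2$ positive eigenvalues, so it exceeds each of them. Hence $p$ is the spectral projection of $\Psi^2=\Phi^2$ for the eigenvalue $\lambda^2$. It follows that $p$ commutes with $\Phi$ and that $\eta\Phi p=-\lambda p=\Psi p$ for some sign $\eta$. On the range of $e-p$ we have
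\[
\eta\Phi\le|\Phi|=|\Psi|=\Psi.
\]
So $\Psi-\eta\Phi$ is positive and traceless, hence zero. Lemma \ref{sign} now gives $J=\eps\ad k$ with a constant sign $\eps$.

\medskip\noindent\emph{Step 5: $M=B(H)_h$ with $\dim H=\infty$.}
Let $p$ be a projection of finite rank at least $3$. By Lemma \ref{perm}(a) and Step 4, $\Phi=\eps_p\Psi$ on $(pMp)^4$. These projections form a directed set, and $\Psi$ is nonzero on each $(pMp)^4$, so $\eps_p=\eps$ does not depend on $p$. Since $pap\to a$ strongly, Lemma \ref{perm}(b) gives $\Phi=\eps\Psi$ on $M^4$.

In Steps 4 and 5 the root is normalised exactly when $\eps=1$. This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $V=A_h$ with positive cone $\overline\Omega$. The order automorphism $x\mapsto e^{-1/2}xe^{-1/2}$ sends $e$ to $1$, so we may assume $e=1$. The cone is normal and $A_h$ is a JB-algebra, so $\Omega$ is Thompson-symmetric. We saw in Section 3 that $\ad k$ is a ternary orientation.

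Conversely, let $\Omega$ be Thompson-symmetric with a ternary orientation $J$. Then $V$ is a JB-algebra in an equivalent norm, and $J$ is a root. For each sector $M$, Lemma \ref{perm}(c) and Proposition \ref{factor} give an identification $M=B(H_M)_h$ and a sign $\eps_M$ with $J_M=\eps_M\ad k$.

Let $B$ be the $\ell^\infty$-sum of the real C$^*$-algebras $B(H_M)$. By (F1) and (F2), the map $(\pi_M)_M$ identifies $V$ isometrically with a closed unital Jordan subalgebra of $B_h$. The element $\eps=(\eps_M)_M$ is central in $B$, satisfies $\eps^2=1$, and
\begin{equation}\label{global}
\eps\Psi(\ba)=\Phi(\ba)\in V\qquad(\ba\in V^4).
\end{equation}

It remains to remove the signs. The set
\[
I=\{v\in V:\eps v\in V\}
\]
is a closed Jordan ideal of $V$. The element $\Psi(a,e,c,x)=2[L_a,L_c]x$ lies in $V$, and so by \eqref{global} it lies in $I$. Hence $V/I$ is an associative JB-algebra, possibly zero. In a commutative associative algebra $k=0$, so $P$ vanishes on $V/I$ by Lemma \ref{ident}. By \eqref{root}, the image of $\Phi(\ba)$ in $V/I$ has square zero. Thus $\Phi(\ba)\in I$, which means that
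\[
\Psi(\ba)=\eps\Phi(\ba)\in V\qquad(\ba\in V^4).
\]
By Lemma \ref{closure}, $V=A_h$ for the unital real C$^*$-algebra $A$ generated by $V$. Its positive cone is $\{x^2:x\in V\}=\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (F1), a realisation identifies $V$ with $A_h$ as a JB-algebra. So it gives the normalised ternary orientation $\ad k$, and equivalent realisations give the same one.

If $J$ is normalised, then so is each $J_M$, and we may take all $\eps_M=1$ in the preceding proof. The algebra $A$ constructed there is then a realisation that gives $J$.

Suppose that $A_1$ and $A_2$ give the same $J$. Embed $V$ diagonally in $A_1\oplus A_2$. Then $\Psi(V^4)\subset V$, so the closed algebra $A$ generated by $V$ has $A_h=V$ by Lemma \ref{closure}. Each coordinate map $A\to A_i$ is isometric on $A_h$, and hence on $A$ because $\|w\|^2=\|w^*w\|$. Its range is closed and contains the generators of $A_i$. So both coordinate maps are $*$-isomorphisms, and the realisations are equivalent.
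\end{proof}

\begin{rem}\label{nonunital}
The operators $S(a,b,c)$ make sense without a unit. A non-unital JB-algebra is the hermitian part of a real C$^*$-algebra if and only if $S$ has a trilinear derivation-valued square root. Indeed, the unit of $V$ was used in the converse part of Theorem \ref{A} only to show that $[L_a,L_c]x\in I$. If $(u_i)$ is an increasing approximate unit of $V$, then
\[
\|(1-u_i)a\|^2\le\|U_a(1-u_i)\|\to0\qquad(a\in V).
\]
So $\Psi(a,u_i,c,x)\to2[L_a,L_c]x$ in norm, and \eqref{global} gives the same conclusion.
\end{rem}

\section{State spaces}\label{states}

Let $V$ be a JB-algebra with state space $K$. By (F3) and (F5), $K$ has the ball property if and only if every sector is isomorphic to some $B(H)_h$. The split $5$-balls are the state spaces of the sectors $M\cong V_5=\R e\oplus N$. Such a state space is the unit ball of $N$, where $v$ acts by $\alpha e+x\mapsto\alpha+\langle x,v\rangle$.

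Assume the ball property, and let $o$ be a choice of orientation for each split $5$-ball. By Proposition \ref{factor}, every sector $M$ then has a distinguished normalised root $J^o_M$. It is the one satisfying \eqref{det} if $M\cong V_5$, and the unique one otherwise. For $\ba\in V^4$ and a pure state $\sigma$ in the sector $M$, put
\[
F_{\ba}(\sigma)=\sigma\bigl(J^o_M(\pi_Ma,\pi_Mb,\pi_Mc)\,\pi_Mx\bigr).
\]
These functions depend only on $K$ and $o$.

\begin{defn}
The choice $o$ is \emph{continuous} if $F_\ba(\sigma_i)\to F_\ba(\sigma)$ for every $\ba\in V^4$, whenever a net of pure states $\sigma_i$ converges weak$^*$ to a pure state $\sigma$ lying in a split $5$-ball.
\end{defn}

We require neither uniform continuity nor continuity at the other pure states.

\begin{proof}[Proof of Theorem \ref{C}]
A JB-algebra is, as an order unit space, the space of continuous affine functions on its state space. If $V=A_h$, then $\ad k$ is a normalised ternary orientation, and the converse holds by Theorem \ref{A}. So it suffices to prove two things: a normalised ternary orientation forces the ball property, and under the ball property such orientations correspond bijectively to the continuous choices.

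Let $J$ be a normalised ternary orientation. By Lemma \ref{perm}(c) and Proposition \ref{factor}, $K$ has the ball property, and there is a unique $o$ with $J_M=J^o_M$ for all $M$. Then $F_\ba(\sigma)=\sigma(J(a,b,c)x)$. This shows that $o$ is continuous and that $o$ determines $J$.

Conversely, assume the ball property and let $o$ be continuous. Identify each sector $M$ with $B(H_M)_h$ so that $J^o_M=\ad k$. Embed $V$ in the $\ell^\infty$-sum of the algebras $B(H_M)$, and let $A$ be the closed real subalgebra it generates. We shall prove that $\Psi(V^4)\subset V$. Then $\ad k$ is a normalised ternary orientation that induces $o$, as required.

\medskip\noindent\emph{Step 1. Let $\sigma$ be a pure state in a split $5$-ball. Then every state $\omega$ of $A_h$ extending $\sigma$ satisfies $\omega(\Psi(\ba))=F_\ba(\sigma)$ for all $\ba\in V^4$.}

A unit vector $\xi\in H_M$ defines a state $\omega_\xi$ of $A_h$. Its restriction to $V$ is a pure state in the sector $M$, and
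\[
\omega_\xi(\Psi(\ba))=F_\ba(\omega_\xi|_V).
\]
These vector states, over all $M$, determine the order of $A_h$. So their closed convex hull is the whole state space, and by Milman's theorem each pure state of $A_h$ is a weak$^*$ limit of them. The claim for pure $\omega$ now follows from the continuity of $o$. The extensions of $\sigma$ form a closed face of the state space of $A_h$, so the general case follows from the Krein--Milman theorem.

\medskip\noindent\emph{Step 2. Reduction to one sector.}
We use the extreme point argument from de Branges' proof of the Stone--Weierstrass theorem \cite{dB}. Let $C=A\oplus iA$. This is a complex C$^*$-algebra generated by $V$. Identify $V^{**}$ with the weak$^*$ closure of $V$ in $C^{**}$. A central projection of $V^{**}$ commutes with $V$, and so is central in $C^{**}$.

Suppose that $\Psi(\ba)\notin V$ for some $\ba\in V^4$. By the Hahn--Banach and Krein--Milman theorems, the unit ball of the annihilator $V^\perp\subset(C_h)^*$ has an extreme point $f$ with $f(\Psi(\ba))\ne0$. Regard $f$ as a normal hermitian functional on $C^{**}$. It has norm $1$ and vanishes on $V^{**}$.

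For a central projection $z\in V^{**}$ put $f_z=f(z\,\cdot)$. Since $zV\subset V^{**}$, both $f_z$ and $f_{1-z}$ lie in $V^\perp$. Also $\|f_z\|+\|f_{1-z}\|=1$. Extremality forces $f_z=0$ or $f_z=f$.

The set of $z$ with $f_z=f$ is closed under products and decreasing limits, so it has a least element $z\ne0$. This $z$ is a minimal central projection of $V^{**}$. Indeed, if $z'<z$ is central, then $f_{z'}=0$, so $f_{z-z'}=f$ and $z'=0$. Thus $M=zV^{**}$ is a JW-factor. We have $f|_M=0$, whereas
\[
f(\Psi(za,zb,zc,zx))=f(z\Psi(\ba))\ne0.
\]
So $\Psi(M^4)\not\subset M$, and $M$ is not reversible. By (F4), $M$ is a spin factor $\R z\oplus N$. In particular it is a sector, so $\dim N\in\{2,3,5\}$. By Lemma \ref{closure}, $\Psi$ induces a nonzero alternating map on $N^4$ modulo $M$. Hence $\dim N=5$, and $N$ has an orthonormal basis $s_1,\dots,s_5$ with
\[
\Psi(s_1,s_2,s_3,s_4)=2s_1s_2s_3s_4\notin M.
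\]

\medskip\noindent\emph{Step 3. The contradiction.}
The $s_i$ anticommute and have square $z$. So $u=s_1s_2s_3s_4s_5$ is self-adjoint, has square $z$, and commutes with each $s_i$. Since $us_5=s_1s_2s_3s_4\notin M$, we have $u\ne\pm z$. The projections
\[
q_\pm=\tfrac14(z\pm u)(z+s_5)
\]
are nonzero, because $q_\pm+s_1q_\pm s_1=\frac12(z\pm u)$.

Choose normal states $\omega_\pm$ of $C^{**}$ with $\omega_\pm(q_\pm)=1$. Then $\omega_\pm(z)=\omega_\pm(s_5)=1$. For $i\le4$ we have $q_\pm s_iq_\pm=0$, so $\omega_\pm(s_i)=0$. Hence $\omega_+$ and $\omega_-$ restrict to the same pure state of $V$, namely the point $s_5$ of the split $5$-ball of $M$.

As $M$ is finite-dimensional, there are $b_i\in V$ with $zb_i=s_i$. Then
\[
\omega_\pm(\Psi(b_1,b_2,b_3,b_4))=\omega_\pm(2us_5)=\pm2.
\]
This contradicts Step 1. Hence $\Psi(V^4)\subset V$.
\end{proof}

Theorems \ref{B} and \ref{C} also describe isomorphisms. Let $A_1,A_2$ be unital real C$^*$-algebras generated by their hermitian parts. A unital order isomorphism between the hermitian parts extends to a $*$-isomorphism if and only if its adjoint preserves the induced orientations of the split $5$-balls.

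\section{Examples}

\begin{exam}
This is the real analogue of the bundle obstruction in \cite{AHS}. Let $\mathcal E$ be a Euclidean vector bundle of rank $5$ over a compact Hausdorff space $T$. Let $V=C(T,\R)\oplus\Gamma(\mathcal E)$, with the spin product in each fibre. Each $\pi_M$ sends the central subalgebra $C(T,\R)$ to scalars, so the sectors are the fibres. The pure states form the unit sphere bundle of $\mathcal E$. For $a,b,c,x\in\Gamma(\mathcal E)$ and a unit vector $\sigma\in\mathcal E_t$,
\[
F_\ba(\sigma)=2\det\nolimits_{o(t)}(a(t),b(t),c(t),x(t),\sigma).
\]
If one entry of $\ba$ lies in $C(T,\R)$, then $F_\ba$ is continuous for every $o$, by Step 2 of Proposition \ref{factor}. So the continuous choices are the orientations of the bundle. Thus $V$ is the hermitian part of a real C$^*$-algebra if and only if $\mathcal E$ is orientable.
\end{exam}

\begin{exam}\label{ex2}
Identify $\HH^2$ with $\R^8$, so that $V_5=H_2(\HH)\subset H_8(\R)$. Let $\theta$ be the automorphism of $V_5$ from Section 3. Define JB-algebras of sequences in $H_8(\R)$ by
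\begin{align*}
W^+&=\{(x_m): x_m\to v\text{ for some }v\in V_5\},\\
W^-&=\{(x_m): x_{2m}\to v\text{ and }x_{2m+1}\to\theta v\text{ for some }v\in V_5\}.
\end{align*}
Each contains the ideal of null sequences, with quotient $V_5$. So both biduals are isomorphic to $\ell^\infty(H_8(\R))\oplus V_5$, and the two state spaces are affinely isomorphic. In each, the balls generated by two pure states have dimension $1$, $2$ or $5$, and exactly one has dimension $5$. The bundle of oriented facial $5$-balls is therefore trivial in both cases.

The algebra $W^+$ is the hermitian part of the real C$^*$-algebra of sequences in $M_8(\R)$ that converge to an element of $M_2(\HH)$.

The algebra $W^-$ is not isomorphic to the hermitian part of any real C$^*$-algebra. Otherwise it would have a normalised ternary orientation $J$, and by Proposition \ref{factor}, $J$ would equal $\ad k$ in each coordinate. Take orthonormal $s_1,\dots,s_4\in N\subset H_2(\HH)$. By Step 1 of that proposition, $s_5=s_1s_2s_3s_4$ is a unit vector of $N$. The sequences $b_i=((-1)^ms_i)_m$ lie in $W^-$, and $J(b_1,b_2,b_3)b_4$ is the constant sequence $2s_5$. This sequence is not in $W^-$, because $\theta s_5=-s_5$.

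So no condition on the bidual alone, or on the affine structure of the state space alone, can replace the orientation conditions in Theorems \ref{A} and \ref{C}. The example also shows that in the definition of continuity the states $\sigma_i$ must be allowed to lie outside the $5$-balls.
\end{exam}

\end{document}
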